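\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand\tint{{\textstyle\int}}

\begin{document}

\title{A Riccati equation for the De Sole-Kac-Turhan hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the integrability theorem of De Sole, Kac and Turhan
for a two-component bi-Hamiltonian hierarchy, by reading off its four
Lenard-Magri sequences from the formal solutions of one Riccati equation.
\end{abstract}

\section{Introduction}\label{sec:1}

Among the integrable systems found by Mikhailov, Novikov and Wang \cite{MNW07}
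there is a two-component extension of the Kaup-Kupershmidt equation:
\begin{equation}\label{eq:mnw}
\frac{du}{d\tau}=u^{(5)}+10uu'''+25u'u''+20u^2u'+v^2v'\,,\qquad
\frac{dv}{d\tau}=\big(v(u''+4u^2)\big)'\,.
\end{equation}
De Sole, Kac and Turhan \cite{DSKT13} placed it in a hierarchy attached to two
local Poisson structures $H_0,H_1$, each with two independent Casimirs.
Their main theorem says that every one of these four Casimirs starts an infinite
Lenard-Magri sequence, that the four sequences are in involution,
and that the orders of the flows tend to infinity.

Their proof extends the sequences one step at a time.
It relies on a computer verification that $(H_0,H_1)$ is a compatible Poisson pair,
on a description of the images of $H_0$ and $H_1$,
on the exactness of the variational complex,
and on an analysis of the obstruction which arises at each step.
The easier criterion of the sequel \cite{DSKT14} does not cover this pair,
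as is noted there, and we know of no other proof of the full theorem.

In this paper we write down all the conserved densities at once.
They are coefficients in the expansions, at $s=\infty$ and at $s=0$,
of a solution of
\begin{equation}\label{eq:ric}
y''+3yy'+y^3+2uy+u'=s+tv^3\,,\qquad 27st=1\,.
\end{equation}
Each coefficient is obtained from the earlier ones by a division,
so nothing has to be integrated and no obstruction appears.
None of the four ingredients listed above is needed,
and all computations are carried out by hand in the text.
Besides the rules of variational calculus, we quote only two standard facts,
(F1) and (F2) below, and only to deduce that the flows commute.

The method is classical.
Gradients of spectral invariants are products of eigenfunctions
and adjoint eigenfunctions, see \cite{Dic03},
and Casimirs of Poisson pencils are often produced from Riccati equations,
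see e.g.\ \cite{PSZ01}, or \cite{PP26} for a different system from \cite{MNW07}.
Third order operators with energy dependent coefficients were studied in \cite{AFL91}.
For the system \eqref{eq:mnw}, the closest works are
the zero curvature representation of Sergyeyev \cite{Ser08}
and the $3\times3$ spectral problem of Shan and Zhu \cite{SZ12}
(which we know through the account in \cite{PP26}).
Thus we claim no novelty for the existence of a spectral problem.
Our contribution is the observation that \eqref{eq:ric} solves the
Lenard-Magri recursion for $(H_0,H_1)$ in both directions,
and the resulting proof.

The ground field $\mb F$ is any field of characteristic zero,
and $\mb Z_+=\{0,1,2,\dots\}$.

\section{A Lemma on Lenard-Magri sequences}\label{sec:2}

We work in the differential algebra
$\mc V=\mb F[u,v^{\pm1},u',v',u'',v'',\dots]$, with derivation $\partial$.
The class of $h\in\mc V$ in $\mc V/\partial\mc V$ is denoted by $\tint h$.
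The Frechet derivative of $h$ with respect to $u$ is the operator
$D_{h,u}=\sum_n\frac{\partial h}{\partial u^{(n)}}\partial^n$,
the variational derivative is $\frac{\delta h}{\delta u}=D_{h,u}^*(1)$,
and likewise for $v$.
The vector $\delta h=\big(\frac{\delta h}{\delta u},\frac{\delta h}{\delta v}\big)\in\mc V^2$
depends only on $\tint h$.
Elements of $\mc V^2$ are also viewed as evolutionary vector fields,
with commutator $[\cdot\,,\cdot]$.

A skew-adjoint $2\times2$ matrix differential operator $H$ defines the bracket
$\{\tint h,\tint k\}_H=\tint\delta k\cdot H\delta h$,
and it is called a Poisson structure if this is a Lie bracket.
We recall from \cite{BDSK09} or \cite[Ch.~7]{Olv93}:
\begin{enumerate}
\item[(F1)]
If $H$ is a Poisson structure, then
$[H\delta h,H\delta k]=H\delta\{\tint h,\tint k\}_H$.
\end{enumerate}

Let $H_0,H_1$ be skew-adjoint, with brackets $\{\cdot\,,\cdot\}_0$, $\{\cdot\,,\cdot\}_1$,
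and let $\epsilon\in\{0,1\}$.
By an \emph{$\epsilon$-sequence} we mean a family $\{h_n\}_{n\in\mb Z}\subset\mc V$ such that
\begin{equation}\label{eq:seq}
\delta h_n=0\ \text{ for } n<0\,,\qquad
H_{1-\epsilon}\,\delta h_n=H_\epsilon\,\delta h_{n+1}\ \text{ for all } n\in\mb Z\,.
\end{equation}
The following is Magri's argument \cite{Mag78},
arranged so as to cover sequences running in opposite directions.

\begin{lemma}\label{lem:magri}
If $\{h_n\}$ is an $\epsilon$-sequence and $\{k_n\}$ is an $\eta$-sequence, then
$\{\tint h_m,\tint k_n\}_0=\{\tint h_m,\tint k_n\}_1=0$ for all $m,n$.
\end{lemma}
\begin{proof}
We have $H_{1-\epsilon}\delta k_n=H_\epsilon\delta k_{n\pm1}$,
with the sign $+$ if $\eta=\epsilon$ and the sign $-$ otherwise.
Hence, by skew-adjointness,
$$
\{\tint h_m,\tint k_n\}_\epsilon
=\{\tint h_{m-1},\tint k_n\}_{1-\epsilon}
=\{\tint h_{m-1},\tint k_{n\pm1}\}_\epsilon\,.
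$$
Iterating, we make the first index negative, so all these brackets vanish.
\end{proof}

\section{The pair $(H_0,H_1)$ and the integrability theorem}\label{sec:3}

Let $K=\partial^3+2u\partial+u'$ and
$$
Q=\partial^5+3\partial\circ(\partial\circ u+u\partial)\partial
+2(\partial^3\circ u+u\partial^3)+8(\partial\circ u^2+u^2\partial)\,.
$$
Expanding, we find
\begin{equation}\label{eq:Q}
\begin{aligned}
Q&=\partial^5+10u\partial^3+15u'\partial^2+(9u''+16u^2)\partial+2u'''+16uu'\\
&=(\partial^2+8u)\circ\partial\circ(\partial^2+2u)+9u'\partial^2+3u''\partial\,.
\end{aligned}
\end{equation}
From now on $H_0,H_1$ are the skew-adjoint operators of \cite{DSKT13}:
$$
H_0=\begin{pmatrix}K&v\partial\\ \partial\circ v&0\end{pmatrix},\qquad
H_1=\begin{pmatrix}0&\partial\circ v^{-2}\\ v^{-2}\partial&-v^{-2}Q\circ v^{-2}\end{pmatrix}.
$$
Equivalently, on a vector written as $(f,v^2r)$ they act by
\begin{equation}\label{eq:H}
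\begin{aligned}
H_0(f,v^2r)&=\big(Kf+v(v^2r)',\ (vf)'\big)\,,\\
H_1(f,v^2r)&=\big(r',\ v^{-2}(f'-Qr)\big)\,.
\end{aligned}
\end{equation}
The second fact that we quote is the following, see \cite{Ito82,BDSK09}.
\begin{enumerate}
\item[(F2)]
$H_0$ is a Poisson structure.
\end{enumerate}
(It is the Lie-Poisson structure of the semidirect product of the Virasoro algebra
with the module of functions.)
The four initial densities are
$$
h^{0,0}=v\,,\quad
h^{0,1}=\frac uv-\frac{(v')^2}{2v^3}\,,\quad
h^{1,0}=u\,,\quad
h^{1,1}=\frac12uu''+\frac43u^3+\frac16v^3\,,
$$
and their variational derivatives $\xi^{\epsilon,\alpha}=\delta h^{\epsilon,\alpha}$ are
\begin{align*}
\xi^{0,0}&=(0,1)\,,&
\xi^{0,1}&=\Big(\frac1v\,,\ -\frac u{v^2}-\frac32\frac{(v')^2}{v^4}+\frac{v''}{v^3}\Big)\,,\\
\xi^{1,0}&=(1,0)\,,&
\xi^{1,1}&=\Big(u''+4u^2,\ \frac{v^2}2\Big)\,.
\end{align*}
The differential order $|F|$ of $F\in\mc V$ is the largest $n$ such that
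$F$ depends on $u^{(n)}$ or $v^{(n)}$ (and $-\infty$ if $F\in\mb F$).
The order of a vector is the larger of the orders of its entries.

\begin{theorem}[{\cite[Thm.~6.1]{DSKT13}}]\label{thm:main}
\begin{enumerate}[(a)]
\item
Given $\epsilon,\alpha\in\{0,1\}$, there exist
$h^{\epsilon,\alpha}_n\in\mc V$, $n\in\mb Z_+$, such that
$\delta h^{\epsilon,\alpha}_0=\xi^{\epsilon,\alpha}$,
$H_\epsilon\xi^{\epsilon,\alpha}=0$, and
$$
H_{1-\epsilon}\,\delta h^{\epsilon,\alpha}_n
=H_\epsilon\,\delta h^{\epsilon,\alpha}_{n+1}=:P^{\epsilon,\alpha}_n
\quad\text{for all } n\in\mb Z_+\,.
$$
\item
For all $\epsilon,\eta,\zeta,\alpha,\beta\in\{0,1\}$ and $m,n\in\mb Z_+$,
$$
\{\tint h^{\epsilon,\alpha}_m,\tint h^{\eta,\beta}_n\}_\zeta=0\,,\qquad
[P^{\epsilon,\alpha}_m,P^{\eta,\beta}_n]=0\,.
$$
\item
The orders of $P^{0,0}_n$, $P^{0,1}_n$, $P^{1,0}_n$, $P^{1,1}_n$ are
$6n+5$, $6n+7$, $6n+1$, $6n+5$ respectively. In particular, they tend to infinity with $n$.
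\end{enumerate}
\end{theorem}

In \cite{DSKT13} the densities are allowed to lie in the larger algebra $\mc V[\log v]$;
we shall not need this freedom.
By (c), the functionals in each sequence are linearly independent.
So, by (b), every equation $\frac{d}{d\tau}(u,v)=P^{\epsilon,\alpha}_n$ is integrable.
The system \eqref{eq:mnw} corresponds to $P^{1,1}_0$.

\section{Casimirs for the pencil}\label{sec:4}

The operators $K$ and $Q$ both appear when one multiplies a solution of
$K\psi=W\psi$ by a solution of the adjoint equation.
For any two elements $\varphi,\psi$ of a commutative differential algebra
containing $\mc V$, put
$$
w=\varphi\psi\,,\qquad f=\varphi'\psi-\varphi\psi'\,,\qquad p=\varphi'\psi'\,.
$$
Since $w''-3p=\varphi\psi''-\varphi'\psi'+\varphi''\psi$, we have Lagrange's identity
\begin{equation}\label{eq:lagrange}
(w''+2uw-3p)'=\varphi K\psi+\psi K\varphi\,.
\end{equation}

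\begin{lemma}\label{lem:product}
If $K\psi=W\psi$ and $K\varphi=-W\varphi$ for some element $W$, then
\begin{equation}\label{eq:product}
Kf=-(3Ww'+2W'w)\,,\qquad Qw=3(3Wf'+W'f)\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $e=\varphi''\psi'-\varphi'\psi''$ and $q=\varphi''\psi''$.
Substituting
$$
\psi'''=(W-u')\psi-2u\psi'\,,\qquad \varphi'''=-(W+u')\varphi-2u\varphi'\,,
$$
we obtain
\begin{align*}
f''&=\varphi'''\psi-\varphi\psi'''+e=-2Ww-2uf+e\,,\\
e'&=\varphi'''\psi'-\varphi'\psi'''=-Ww'+u'f\,,\\
p''&=\varphi'''\psi'+\varphi'\psi'''+2q=Wf-u'w'-4up+2q\,,\\
q'&=\varphi'''\psi''+\varphi''\psi'''=Wf'-u'(w''-2p)-2up'\,.
\end{align*}
Differentiating the first line and using the second gives the formula for $Kf$.
Differentiating the third line and using the fourth gives
$$
p'''+8up'+3u'w''+u''w'=3Wf'+W'f\,.
$$
By \eqref{eq:lagrange} we have $3p'=(w''+2uw)'$.
So three times the left-hand side is $Qw$, by \eqref{eq:Q}.
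\end{proof}

Fix $\epsilon\in\{0,1\}$ and an indeterminate $z$, with $z'=0$.
All operations on Laurent series in $z$ involving $\partial$, partial derivatives or adjoints
are performed coefficientwise. Set
$$
(s,t,a)=
\begin{cases}
(z^3/27,\ z^{-3},\ v)&\text{if }\epsilon=0\,,\\
(z^{-3},\ z^3/27,\ 1)&\text{if }\epsilon=1\,,
\end{cases}
\qquad\quad W=s+tv^3\,.
$$
In both cases $27st=1$ and $W=a^3z^{-3}+O(z^3)$.
Equation \eqref{eq:ric} has a unique solution
$$
y=\sum_{k\geq-1}y_kz^k\in\mc V((z))\qquad\text{with }\ y_{-1}=a\,.
$$
Indeed, for $k\geq0$ the coefficient of $z^{k-2}$ in \eqref{eq:ric} expresses $3a^2y_k$
as a differential polynomial in $u,v,y_{-1},\dots,y_{k-1}$, and $a$ is invertible in $\mc V$.
We put $y_k=0$ for $k<-1$.

\begin{proposition}\label{prop:pencil}
We have $(sH_1+tH_0)\,\delta y=0$. Equivalently,
\begin{equation}\label{eq:rec}
H_{1-\epsilon}\,\delta y_k=-27\,H_\epsilon\,\delta y_{k+6}
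\quad\text{for all } k\in\mb Z\,.
\end{equation}
\end{proposition}
\begin{proof}
We first compute $\delta y$.
Taking Frechet derivatives in \eqref{eq:ric} gives
\begin{equation}\label{eq:lin}
M\circ D_{y,u}=-(\partial+2y)\,,\qquad M\circ D_{y,v}=3tv^2\,,
\end{equation}
where $M=\partial^2+3\partial\circ y+3y^2+2u$.
Since $z^2M^*=3a^2+O(z)$, there is a unique $w\in\mc V((z))$ with
\begin{equation}\label{eq:w}
M^*w=w''-3yw'+(3y^2+2u)w=1\,.
\end{equation}
Applying the adjoints of both identities \eqref{eq:lin} to $w$, we get
\begin{equation}\label{eq:grad}
\delta y=(f,\,3tv^2w)\,,\qquad\text{where } f=w'-2yw\,.
\end{equation}

Next, adjoin to $\mc V((z))$ an invertible indeterminate $\psi$,
extend $\partial$ by $\psi'=y\psi$, and let $\varphi=w\psi^{-1}$. Then
$$
\varphi\psi=w\,,\qquad \varphi'\psi-\varphi\psi'=f\,,\qquad p=\varphi'\psi'=y(w'-yw)\,.
$$
Equation \eqref{eq:ric} says that $K\psi=W\psi$.
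Equation \eqref{eq:w} says that $w''+2uw-3p=1$,
so $K\varphi=-W\varphi$ by \eqref{eq:lagrange}.
Thus Lemma \ref{lem:product} applies, and for $W=s+tv^3$ it reads
$$
Kf=-3sw'-3tv(v^2w)'\,,\qquad Qw=9sf'+9tv^2(vf)'\,.
$$
Insert this in \eqref{eq:H}, with $r=3tw$:
$$
H_0\,\delta y=\big(-3sw',\ (vf)'\big)\,,\qquad
H_1\,\delta y=\Big(3tw',\ \frac{1-27st}{v^2}f'-27t^2(vf)'\Big)\,.
$$
As $27st=1$, we conclude that $sH_1\delta y+tH_0\delta y=0$.
Multiplied by $27z^3$, this is $27H_\epsilon\delta y+z^6H_{1-\epsilon}\delta y=0$,
which is \eqref{eq:rec}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:5}

Write $y^\epsilon_k$ for the coefficients $y_k$ corresponding to $\epsilon$,
and define, for $n\in\mb Z$,
\begin{equation}\label{eq:h}
\begin{aligned}
h^{0,0}_n&=(-27)^n\,y^0_{6n-1}\,,&\qquad
h^{0,1}_n&=-\tfrac32(-27)^n\,y^0_{6n+1}\,,\\
h^{1,0}_n&=-\tfrac32(-27)^n\,y^1_{6n+1}\,,&\qquad
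h^{1,1}_n&=\tfrac{27}2(-27)^n\,y^1_{6n+5}\,.
\end{aligned}
\end{equation}

\begin{proof}[Proof of (a)]
For $n<0$ the elements \eqref{eq:h} are constants, since $y^1_{-1}=1$.
Hence, by \eqref{eq:rec}, each $\{h^{\epsilon,\alpha}_n\}_{n\in\mb Z}$ is an $\epsilon$-sequence.
In particular, the case $n=-1$ of \eqref{eq:seq} gives
$H_\epsilon\delta h^{\epsilon,\alpha}_0=0$.
It remains to see that $\tint h^{\epsilon,\alpha}_0=\tint h^{\epsilon,\alpha}$.

For $\epsilon=0$ we have $y_{-1}=v=h^{0,0}$.
The coefficients of $z^{-2}$ and $z^{-1}$ in \eqref{eq:ric} give $y_0=-v'/v$ and
$$
3v^2y_1=-v''-3(vy_0)'-3vy_0^2-2uv=2v''-3\frac{(v')^2}{v}-2uv\,.
$$
Since $\tint v''/v^2=2\tint(v')^2/v^3$, we get $\tint y_1=-\frac23\tint h^{0,1}$.

For $\epsilon=1$ the coefficients of $z^{-2},z^{-1},z^0,z^1$ give in turn
$$
y_0=0\,,\qquad y_1=-\tfrac23u=-\tfrac23h^{1,0}\,,\qquad
y_2=\tfrac13u'\,,\qquad y_3=-\tfrac19u''\,.
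$$
The coefficient of $z^3$, taken modulo $\partial\mc V$, then gives
\begin{align*}
3\tint y_5&=\tint\big(\tfrac1{27}v^3-6y_1y_3-3y_2^2-y_1^3-2uy_3\big)\\
&=\tint\big(\tfrac1{27}v^3+\tfrac19uu''+\tfrac8{27}u^3\big)=\tfrac29\tint h^{1,1}\,.
\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of (b)]
The brackets vanish by Lemma \ref{lem:magri}.
The vector fields $P^{0,\alpha}_n=H_0\delta h^{0,\alpha}_{n+1}$ and
$P^{1,\alpha}_n=H_0\delta h^{1,\alpha}_n$ are all Hamiltonian for $H_0$,
so they commute by (F1) and (F2).
\end{proof}

\begin{proof}[Proof of (c)]
Note that $|F'|=|F|+1$ for non-constant $F$, and that multiplication by a power of $v$
does not change a positive order.
Fix $\epsilon,\alpha$, and write $P_n=(A,B)$ and $\delta h_{n+1}=(f,v^2r)$.
Then $P_n=H_\epsilon(f,v^2r)$ and $P_{n+1}=H_{1-\epsilon}(f,v^2r)$
are given by \eqref{eq:H}.

Let $\epsilon=0$, and suppose that $d=|B|\geq\max(|A|,2)$.
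From $(vf)'=B$ we get $|f|=d-1$, and then $v(v^2r)'=A-Kf$ gives $|r|=d+1$.
So the entries of $P_{n+1}$ have orders $(d+2,d+6)$.

Let $\epsilon=1$, and suppose that $d=|A|\geq\max(|B|,1)$.
From $r'=A$ we get $|r|=d-1$, and then $f'=Qr+v^2B$ gives $|f|=d+3$.
So the entries of $P_{n+1}$ have orders $(d+6,d+4)$.

By \eqref{eq:H}, the entries of $P^{0,0}_0$, $P^{0,1}_0$, $P^{1,0}_0$, $P^{1,1}_0$
have orders $(1,5)$, $(3,7)$, $(1,1)$, $(5,3)$ respectively.
The claim follows by induction on $n$.
\end{proof}

\begin{remark}
We have not used that $H_1$ is a Poisson structure compatible with $H_0$.
The substitution $W=s+tv^3$ also explains this fact,
which was checked by computer in \cite{DSKT13}.
Take now $s,t\in\mb F$ with $27st=-1$, and let $J=\mathrm{diag}(1,3tv^2)$
be the Jacobian matrix of $(u,v)\mapsto(u,W)$, which is invertible over $\mc V$. Then
$$
J\circ\Big(H_0-\frac1{27t^2}H_1\Big)\circ J=
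\begin{pmatrix}K&3W\partial+2W'\\ 3W\partial+W'&\frac13Q\end{pmatrix}.
$$
The right-hand side is the second Poisson structure of the Boussinesq equation
in the variables $u,W$, see \cite[Ch.~7]{Olv93}.
Hence $H_0-\frac1{27t^2}H_1$ is Poisson for every $t\neq0$.
The Jacobi identity is quadratic in the operator,
so it holds for all linear combinations of $H_0$ and $H_1$.
\end{remark}

\end{document}
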